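\documentclass[12pt,reqno,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}

\title[Statistical validity of hard-sphere simulations]{Statistical validity of hard-sphere simulations:\\ a two-point approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a finite-precision simulation of the hard-sphere gas can reproduce the law of the Newtonian trajectories for a time exponential in the number of digits, provided a small random perturbation is added at each step. In equilibrium, at any fixed activity, $O(\log T)$ digits suffice for the local statistics up to time $T$, whatever the number of spheres. Out of equilibrium, the error is bounded by the probability of an event that can be observed during the run. Both results follow from a shadowing theorem for semi-dispersing billiards that controls the distortion of measure and has constants polynomial in the dimension and in the time.

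\medskip
\noindent\textbf{Keywords}: Molecular dynamics, Hard spheres, Shadowing, Stochastic stability, Semi-dispersing billiards
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Molecular dynamics computes trajectories of many-particle systems over times that are very long compared with the time between collisions. These systems are chaotic. A rounding error reaches the size of a particle after a number of collisions proportional to the number of digits, and from then on the computed trajectory is unrelated to the exact one with the same initial condition.

Such computations have nevertheless been trusted since the hard-sphere experiments of Alder and Wainwright \cite{AW1,AW2}. Two explanations are usually offered. The first is \emph{shadowing}: the computed trajectory stays close to an exact one with another initial condition. The second is \emph{approximation in distribution}: for random initial data, the computed and the exact trajectories have nearly the same law. Justifying either of them for a many-particle system is a long-standing problem, see \cite[Chapter~4]{FS} and \cite{Skeel,Tupper1}.

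In this paper we establish both for hard spheres in equilibrium, for simulations in which some low-order digits are randomised at each step.

\subsection{Shadowing of numerical trajectories}

By the theorems of Anosov \cite{Anosov} and Bowen \cite{Bowen}, pseudo-orbits of a uniformly hyperbolic system are shadowed for all times. A version for non-uniformly hyperbolic systems with singularities is due to Kr\"uger and Troubetzkoy \cite{KT}. For finite times, shadowing of a given computed orbit can be verified by estimating its hyperbolicity numerically \cite{HYG,SY}.

These results give no shadowing time for a large gas, which has singularities and many weakly unstable directions. Such directions can obstruct shadowing \cite{DGSY}, and Hayes \cite{Hayes} found numerically that shadows of gravitational systems become shorter as the number of moving bodies grows. An obstruction for billiards with flat walls is given in \cite{Flat}. Moreover, a shadow need not be statistically typical, even in a uniformly hyperbolic system \cite{CW}.

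\subsection{Approximation in distribution}

Tupper \cite{Tupper1} conjectured that molecular dynamics with smooth potentials approximates the law of a particle trajectory over long times, and related this property to a weak form of shadowing \cite{Tupper2}. For hyperbolic systems, the stability of invariant measures under noise is classical \cite{Kifer1}, and noise has been proposed as a protection against round-off \cite{Kifer2}. The stability of the whole stationary process is the subject of the $\alpha$-congruence theory of Ornstein and Weiss \cite{OW}. These theories treat a fixed system in the limit of vanishing noise and rely on its ergodic properties.

The work closest to ours is \cite[Appendix~C]{Piston}. In a study of heat conduction in a ball--piston chain, trajectories with small kicks are compared there with trajectories having the same initial and final positions, after discarding nearly singular paths. We use the same pairing and claim no priority for it.

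\subsection{A two-point approach to hard-sphere simulations}

In a semi-dispersing billiard the initial value problem is exponentially ill-conditioned. The problem with prescribed initial and final positions is well-conditioned, because trajectories behave like geodesics in non-positive curvature \cite{BFK}. We quantify this with the curvature operators of Sinai \cite{Sinai1,SC} and the monotone form of Wojtkowski \cite{Woj}. No ergodicity, mixing rate or lower bound on Lyapunov exponents is needed.

To pass from the pairing to a theorem about simulations, we prove four things. First, its displacement and its Jacobian obey bounds that are polynomial in the number of particles. Second, arbitrary rounding errors, which are discontinuous functions of the state, are absorbed by the added noise. Third, it is enough that the \emph{computed} trajectory avoids the singularities, so the result applies to initial laws that are singular with respect to equilibrium. Fourth, in equilibrium the dependence on the number of particles can be removed altogether for local observables.

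The main result is Theorem~\ref{thm_main}. With $O(\log V)$ digits after the binary point, the trajectories up to time $V$ of all spheres starting in a cube of side $V$ have the correct joint law, up to an error $O(1/V)$. This holds for every activity up to $V$ and every size of the system. There is no low-density assumption. The limitations of the result are discussed in Section~\ref{sec_final}.

\subsection{Paper structure}

Section~\ref{sec_frame} introduces the billiards and the simulations. Section~\ref{sec_shadow} contains the shadowing theorem and Section~\ref{sec_stab} the comparison of laws. Hard spheres are treated in Sections~\ref{sec_eq} and~\ref{sec_noneq}, in and out of equilibrium respectively. Section~\ref{sec_final} contains remarks, and the proofs are collected in Section~\ref{sec_proofs}.

\subsection{Notation}

We write $|\cdot|$ for the Euclidean norm and distance, and $\|\cdot\|$ for the corresponding norm of matrices and multilinear forms. For a symmetric matrix, $B\ge 0$ means that $B$ is positive semi-definite. The positive constants $C$, $c_0$ and $\rho_0$ depend only on the constant $K_0$ in \textbf{(A1)} and, for hard spheres, on the dimension $d$ of physical space. The value of $C$ may change from line to line.

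\section{A framework for simulations of semi-dispersing billiards}
\label{sec_frame}

Let $M$ be $\R^n$ or a flat $n$-dimensional torus, and let
\[
Q=\{q\in M: g_\alpha(q)\ge 0 \text{ for all } \alpha\}
\]
for a finite family of functions $g_\alpha$. We call $\alpha$ a \emph{wall} and $g_\alpha$ its \emph{gap}, and assume:
\begin{itemize}
\item[\textbf{(A1)}] Each $g_\alpha$ is $1$-Lipschitz. On $\{|g_\alpha|<1/2\}$ it is smooth and
\[
|\nabla g_\alpha|=1,\qquad \nabla^2 g_\alpha\ge 0,\qquad \|\nabla^2 g_\alpha\|+\|\nabla^3 g_\alpha\|\le K_0 .
\]
\end{itemize}
A state is a pair $z=(q,p)\in M\times\R^n$. Under the billiard flow $\Phi_t$, the point $q\in Q$ moves with velocity $p$. When it reaches the wall $\alpha$, the velocity becomes $p-2(p\cdot\nabla g_\alpha)\nabla g_\alpha$.

\subsection{Regular pseudo-orbits}

Fix a step $h\in(0,1]$ and a number of steps $m$. Put $t_k=kh$ and $T=mh$. The distance from the singularities is measured by a parameter $\rho$, which always satisfies
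\begin{equation}\label{size}
0<\rho\le\min\{\rho_0,\ h,\ 1/m,\ 1/n\}.
\end{equation}
In particular $T\le 1/\rho$.

\begin{definition}\label{def_reg}
A state $z$ is \emph{$\rho$-regular} if the trajectory $\Phi_tz$, $0\le t\le h$, is defined and satisfies:
\begin{itemize}
\item[\textup{(R1)}] $|p|<1/\rho$;
\item[\textup{(R2)}] all gaps exceed $\rho$ at $t=0$ and at $t=h$;
\item[\textup{(R3)}] at each time at most one wall has $g_\alpha\le\rho$, and for this wall $|p\cdot\nabla g_\alpha|>\rho$;
\item[\textup{(R4)}] there is at most one collision.
\end{itemize}
\end{definition}

By the implicit function theorem, the $\rho$-regular states form an open set. On it, $\Phi_h$ and the collision time are smooth, and the wall that is hit is locally constant. By (R1) and (R2), a collision occurs at least $\rho^2$ away from both ends of the step.

A \emph{pseudo-orbit} with errors $e_1,\dots,e_m\in\R^{2n}$ is a sequence $z_0,\dots,z_m$ with
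\[
z_{k+1}=\Phi_hz_k+e_{k+1}.
\]
It is an \emph{exact orbit} if the errors vanish, and it is $\rho$-regular if $z_0,\dots,z_{m-1}$ are. We interpolate it by $z(t)=(q(t),p(t))=\Phi_{t-t_k}z_k$ on $[t_k,t_{k+1})$, and $z(T)=z_m$.

\begin{definition}
Two regular pseudo-orbits are \emph{$\varepsilon$-close} if they hit the same walls in the same steps, and their states at the times $t_k$, their collision times and their positions at all times differ by at most $\varepsilon$.
\end{definition}

\subsection{Dithered simulations}

The initial state $y=(q_0,p_0)$ is random. Its position may have any law, and may be deterministic. About the velocity we assume:
\begin{itemize}
\item[\textbf{(A2)}] Given $q_0$, the velocity $p_0$ has a positive $C^1$ density $F$, with $|\nabla\log F(p)|\le\rho^{-2}$ for $|p|\le 4/\rho$.
\end{itemize}
A simulation has a noise amplitude $\delta$ and an accuracy $\beta$, such that
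\begin{equation}\label{scales}
0<\delta\le\rho^{15},\qquad 0\le\beta\le\rho^{6}\delta .
\end{equation}
It produces states $z_0,\dots,z_m$ adapted to a filtration $(\cF_k)$, and we assume:
\begin{itemize}
\item[\textbf{(A3)}] The state $y$ is $\cF_0$-measurable and $|z_0-y|\le\beta$. For each $k<m$ there is an $\cF_{k+1}$-measurable vector $\xi_{k+1}$, independent of $\cF_k$ and uniform on $[-\delta,\delta)^{2n}$, such that
\[
|z_{k+1}-\Phi_hz_k-\xi_{k+1}|\le\beta\quad\text{whenever $z_k$ is $(\rho/4)$-regular.}
\]
\end{itemize}
We call this a \emph{dithered simulation}. The rounding errors may be biased, and may depend on the past and on the noise in any way. Nothing is required at irregular steps. Only finitely many digits of $\xi_{k+1}$ have to be generated, since the others count as rounding error.

\section{A sufficient condition for shadowing}
\label{sec_shadow}

The first result is deterministic. It also applies to computations without added noise.

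\begin{theorem}\label{thm_shadow}
Assume \textup{\textbf{(A1)}}. Every $\rho$-regular pseudo-orbit with errors $|e_k|\le\varepsilon\le\rho^8$ is $C\rho^{-5}\varepsilon$-close to a $(\rho/2)$-regular exact orbit with the same initial and final positions.
\end{theorem}

The shadow is obtained by switching the errors off gradually. Fix $q_0$ and errors $e_k$ with $|e_k|\le\varepsilon$. Let $E(\theta,p)$ be the final position of the pseudo-orbit that starts at $(q_0,p)$ and has errors $\theta e_k$, and let $J(\theta,p)=\det\partial_pE(\theta,p)$.

The \emph{variation} of a smooth family of regular pseudo-orbits $z^\theta$ is
\[
(u(t),w(t))=\partial_\theta\big(q^\theta(t),p^\theta(t)\big),
\]
defined when $t$ is not a collision time.

\begin{proposition}\label{prop_two}
On the open set of pairs $(\theta,p)$ whose pseudo-orbit is $\rho$-regular, $J$ does not vanish. Along any smooth curve $\theta\mapsto(\theta,p(\theta))$ in this set on which $E$ is constant,
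\begin{equation}\label{bound_uw}
\sup_t\big(|u(t)|+|w(t)|\big)\le C\rho^{-3}\varepsilon
\end{equation}
and
\begin{equation}\label{bound_J}
\Big|\frac{d}{d\theta}\log|J(\theta,p(\theta))|\Big|\le C\rho^{-13}\varepsilon .
\end{equation}
\end{proposition}

Estimate \eqref{bound_uw} gives shadowing. Estimate \eqref{bound_J} shows that the passage to the shadow almost preserves volume, although $J$ itself may be exponentially large in $nT$.

\section{Stochastic stability of the path law}
\label{sec_stab}

\begin{theorem}\label{thm_law}
Assume \textup{\textbf{(A1)}--\textbf{(A3)}}. On an extension of the probability space there is a state $y^*=(q_0,p_0^*)$, with the same law as $y$, such that the following holds outside an event of probability at most $\rho$.

If either the simulation $(z_k)$ or the exact orbit $(\Phi_{t_k}y^*)$ is $\rho$-regular, then both are $(\rho/4)$-regular and they are $\rho^{-6}\delta$-close.
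\end{theorem}

Let $\pi_{\rm sim}$ be the probability that the simulation is not $\rho$-regular. Let $\pi_{\rm ex}$ be the corresponding probability for the exact orbit of $y$. Undefined orbits count as irregular and are sent to a cemetery point. Denote by $\Delta$ the Prokhorov distance between the laws of $(z_k)_{k\le m}$ and $(\Phi_{t_k}y)_{k\le m}$, for the metric $\max_k|z_k-z_k'|$. The coupling of Theorem~\ref{thm_law} gives at once:

\begin{corollary}\label{cor_law}
Under \textup{\textbf{(A1)}--\textbf{(A3)}}, $\Delta\le\rho+\min\{\pi_{\rm sim},\pi_{\rm ex}\}$.
\end{corollary}

In equilibrium we shall bound $\pi_{\rm ex}$. Out of equilibrium, $\pi_{\rm sim}$ can be estimated from the simulation itself.

\section{Example: Hard spheres in equilibrium}
\label{sec_eq}

Let $d\ge2$ and $L\ge4$. Consider spheres of unit mass and unit diameter in the torus $\R^d/L\mathbb{Z}^d$, with centres $x_i$ and velocities $v_i$. The Gibbs measure of activity $\zeta$ is defined as follows. The centres form a Poisson process of intensity $\zeta$, conditioned on all distances being at least one. The velocities are independent standard Gaussian vectors. The $j$-point correlation function of the centres is at most $\zeta^j$.

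Given the number $N$ of spheres, the dynamics is a billiard with $n=dN$ and gaps
\[
g_{ij}=(|x_i-x_j|-1)/\sqrt2 .
\]
We call it the \emph{periodic system}, of side $\ell=L$.

We also use the \emph{box system} in a cube $\Lambda$ of side $\ell\in[4,L-4]$. The spheres with centre outside $\Lambda$ are frozen. The others collide with each other and with the frozen spheres, and their centres are reflected at the faces of $\Lambda$. The additional gaps are $|x_i-x_j|-1$ for $j$ frozen, and the signed distances from $x_i$ to the faces.

Both systems satisfy \textbf{(A1)} with an absolute constant $K_0$. Both flows are defined almost everywhere and preserve Liouville measure and energy, see \cite{Alexander} and \cite[Chapter~6]{CFS}. Hence both preserve the Gibbs measure.

\subsection{Regularity of exact orbits}

\begin{proposition}\label{prop_reg}
Let $\rho\le\rho_0$, $h=\rho^{1/2}$, $U=\rho^{-1/8}$ and $1\le T=mh\le\rho^{-1/2}$. For either system, outside an event of Gibbs probability at most
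\[
C(1+\zeta)^4\ell^{2d}\,T\rho^{1/4},
\]
we have $n\le1/\rho$, the exact orbit is $\rho$-regular, and at each time $t_k$ at most one wall has $g_\alpha\le3Uh$.
\end{proposition}

With Corollary~\ref{cor_law}, this shows that a precision polynomial in $\zeta$, $L$ and $T$ reproduces the joint law of all trajectories. We now remove the dependence on $L$.

\subsection{A precision independent of the size of the system}

Let $V$ be a large power of two, and put
\begin{equation}\label{param}
\rho=V^{-(32d+24)},\qquad h=\rho^{1/2},\qquad \delta=\rho^{15},\qquad T=V .
\end{equation}
Two spheres are \emph{neighbours} if their centres are within distance $1+2Vh$. One step of the \emph{pair algorithm} updates all spheres simultaneously, as follows.
\begin{itemize}
\item[(P1)] If sphere $i$ has exactly one neighbour, the two are moved for a time $h$ as an isolated pair, and the new state of $i$ is retained. Otherwise $i$ moves freely for a time $h$.
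\item[(P2)] An independent uniform vector in $[-\delta,\delta)^{2d}$ is added to this state, and the result is rounded.
\item[(P3)] If the centre would move by more than $Vh$, the sphere keeps its old state.
\end{itemize}
We make three assumptions on the arithmetic. The initial state of each sphere is rounded with error at most $\rho^{22}$. The outcome of (P1)--(P2) is a function of the states of $i$ and its neighbours and of the noise of $i$. This outcome is within $\rho^{22}$ of the exact one if the speeds involved are at most $V$, and either the motion is free or the state of the pair is $(\rho/4)$-regular. In all other cases it may be arbitrary.

Fixed-point arithmetic with $C\log V$ digits after the binary point meets these requirements. Indeed, for a pair with relative position $x$ and relative velocity $v$, the occurrence of a collision is decided by exact comparisons of rational numbers. The collision time is
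\begin{equation}\label{ctime}
\frac{-x\cdot v-\sqrt{(x\cdot v)^2-|v|^2(|x|^2-1)}}{|v|^2}.
\end{equation}
The square root is the normal relative speed at contact. By (R3), both it and $|v|$ are at least $\rho/4$, so only $O(\log(1/\rho))$ digits are lost.

\begin{theorem}\label{thm_main}
For every $d\ge2$ there is a constant $C$ such that the following holds for every sufficiently large power of two $V$, every $L\ge4$, every activity $\zeta\le V$ and every cube $W$ of side at most $V$.

The exact periodic system and the pair algorithm, each started from the Gibbs measure, can be coupled so that, with probability at least $1-C/V$, the exact and computed states of every sphere starting in $W$ differ by at most $\rho^9$ at all times $t_k\le V$.
\end{theorem}

When $L$ is very large, the algorithm meets configurations that it does not treat correctly. The theorem shows that these failures do not affect the local statistics.

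\section{Example: Hard spheres out of equilibrium}
\label{sec_noneq}

Consider the periodic system with $N$ spheres. A regular step consists of free flights and at most one collision, whose time is given by \eqref{ctime}. Therefore the event-driven algorithm, run with $C\log(1/\rho)$ digits after the point and with noise of amplitude $\delta=\rho^{15}$ added at the times $t_k$, satisfies \textbf{(A3)} with $\beta=\rho^{21}$.

\begin{corollary}\label{cor_cert}
Let the initial positions be arbitrary. Let the velocities be independent Gaussian vectors with means $\bar v_i$ and covariances $\vartheta_iI$, where $\sum_i|\bar v_i|^2\le\rho^{-2}$ and $\vartheta_i\ge5\rho$. Then every dithered simulation satisfies $\Delta\le\rho+\pi_{\rm sim}$.
\end{corollary}

Indeed, \textbf{(A2)} holds and Corollary~\ref{cor_law} applies. This covers a melting lattice, a free expansion, or the collision of two slabs of gas. Conditions (R1)--(R4) concern single computed steps and can be checked during the run. Independent runs then give a confidence bound for $\pi_{\rm sim}$, and hence for the distance to the law of the exact dynamics.

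Corollary~\ref{cor_law}, applied conditionally on $N$, and Proposition~\ref{prop_reg} also give an a priori bound.

\begin{corollary}\label{cor_apriori}
Let $h$ and $T$ be as in Proposition~\ref{prop_reg}. Suppose that the initial law satisfies \textup{\textbf{(A2)}} and has density at most $e^H$ with respect to the Gibbs measure. Then every dithered simulation satisfies
\[
\Delta\le\rho+Ce^{H}(1+\zeta)^4L^{2d}\,T\rho^{1/4}.
\]
\end{corollary}

The number of digits required is then linear in $H$, but still logarithmic in $T$.

\section{Final remarks}
\label{sec_final}

We have not optimised the exponents, and they are much too large to certify computations in double precision. The results determine how the precision scales with the time and the size of the system. A horizon that is a power of $1/\delta$ is the natural limit for this kind of simulation, since each step adds $\delta^2/3$ to the mean square of every velocity component.

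The added noise is used in an essential way in Theorem~\ref{thm_law}. For purely deterministic rounding we obtain only Theorem~\ref{thm_shadow}.

Two questions remain open. Far from equilibrium, we do not know whether $\pi_{\rm sim}$ is always small when $\rho$ is a fixed negative power of $NT$. For smooth potentials, which are the setting of the conjecture in \cite{Tupper1}, trajectories may have conjugate points, and Proposition~\ref{prop_two} is not available.

\section{Proof of results}
\label{sec_proofs}

A prime denotes differentiation in $\theta$. The superscripts $-$ and $+$ denote limits before and after a collision.

\subsection{Variations and continuation}

The first lemma is classical \cite{Sinai1,SC}. We include the proof to fix the notation. At a collision with the wall $\alpha$, put
\begin{gather*}
\nu=\nabla g_\alpha,\qquad \cK=\nabla^2g_\alpha,\qquad c=\nu\cdot p^+=-\nu\cdot p^-,\\
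R=I-2\nu\nu^{\mathsf T},\qquad S=cI-p^+\nu^{\mathsf T},\qquad \Theta=\frac2c\,S^{\mathsf T}\cK S\ge0 .
\end{gather*}
On a $\rho$-regular step we have $c>\rho$, $\|S\|\le2/\rho$ and $\|\Theta\|\le C\rho^{-3}$.

\begin{lemma}\label{lem_var}
For a smooth family of trajectories with a transversal collision at time $s$,
\begin{equation}\label{jump}
s'=\frac{\nu\cdot u^-}{c},\qquad u^+=Ru^-,\qquad w^+=Rw^-+\Theta u^+ .
\end{equation}
\end{lemma}

\begin{proof}
The derivative of the collision point is $\chi=u^-+s'p^-=u^++s'p^+$, and it is orthogonal to $\nu$. Since $p^+=p^-+2c\nu$, this gives the first two identities and $\chi=Su^+/c$.

Next, $\nu'=\cK\chi$. Differentiating $p^+=p^--2(\nu\cdot p^-)\nu$ gives
\[
w^+=Rw^-+2c\,\cK\chi-2(p^-\cdot\cK\chi)\nu .
\]
As $|\nabla g_\alpha|=1$, we have $\cK\nu=0$, so $p^-$ may be replaced by $p^+$ in the last term. Thus $w^+=Rw^-+2S^{\mathsf T}\cK\chi$, which is the third identity.
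\end{proof}

\begin{lemma}\label{lem_cont}
Let $z^\theta$, $0\le\theta<\theta_*\le1$, be a smooth family of $(\rho/2)$-regular pseudo-orbits. Suppose that $z^0$ is $\rho$-regular, and that $|u|,|w|\le D\le c_0\rho^4$ for all $\theta$ and $t$. Then, as $\theta\uparrow\theta_*$, the family converges to a $(\rho/2)$-regular pseudo-orbit. This limit and all $z^\theta$ are $CD\rho^{-2}$-close to $z^0$.
\end{lemma}

\begin{proof}
The wall hit in each step is locally constant in $\theta$, hence constant. The states $z_k^\theta$ and the velocities before and after each collision are $2D$-Lipschitz in $\theta$. By \eqref{jump}, the collision times are $(2D/\rho)$-Lipschitz. All these quantities therefore converge as $\theta\uparrow\theta_*$.

Within a step, $p^\theta(t)$ and $p^0(t)$ differ by at most $2D$, except on an interval of length at most $2D/\rho$, where they differ by at most $3/\rho$. Hence $|q^\theta(t)-q^0(t)|\le CD\rho^{-2}$, which proves closeness.

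It also follows that every state of $z^\theta$ is within $CD\rho^{-2}$ of a state of $z^0$ in the same step, taken on the same side of the collision. Between two such states the gaps change by at most $CD\rho^{-2}$. For a wall with $g_\alpha\le\rho$, the quantity $p\cdot\nabla g_\alpha$ changes by at most $CD\rho^{-3}$. For $c_0$ small, $z^\theta$ thus satisfies (R1)--(R3) with $3\rho/4$ in place of $\rho$.

In each step, the limit is a path in $Q$ with at most one specular reflection, and it satisfies (R1)--(R3) with $\rho/2$. Any other contact with a wall would be tangential, which (R3) excludes. So the limit is a billiard trajectory, and it is $(\rho/2)$-regular.
\end{proof}

\begin{lemma}\label{lem_step}
Let $z$ be $\rho$-regular and $|\tilde z-z|\le\beta\le\rho^8$. Then $\tilde z$ is $(\rho/2)$-regular, $|\Phi_h\tilde z-\Phi_hz|\le C\rho^{-3}\beta$, and the two steps are $C\rho^{-5}\beta$-close.
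\end{lemma}

\begin{proof}
Consider the steps starting at $z+\theta(\tilde z-z)$. As long as they are $(\rho/2)$-regular, (R4), \eqref{jump} and $h\le1$ give $|u|,|w|\le C\rho^{-3}\beta$. By Lemma~\ref{lem_cont} with $m=1$, and since regularity is an open condition, they remain $(\rho/2)$-regular up to $\theta=1$. The bounds follow.
\end{proof}

\subsection{Proofs of Section~\ref{sec_shadow}}

\begin{proof}[Proof of Proposition~\ref{prop_two}]
Let $s_1<\dots<s_r$ be the collision times. By (R4), $r\le m\le1/\rho$. Put $s_0=0$, $s_{r+1}=T$ and $\tau_j=s_{j+1}-s_j$, so that $\tau_j\ge\rho^2$.

\smallskip
\emph{Step 1: a formula for $J$.} Let $Y(t)=\partial q(t)/\partial p$ be the derivative with respect to the initial velocity, and let $B=\dot YY^{-1}$. The errors are translations at fixed times, so they cause no jump in $Y$ or $\dot Y$. Before the first collision $Y(t)=tI$. By Lemma~\ref{lem_var} and induction, $Y$ is invertible for $t>0$, and the values $B_j^\pm$ of $B$ at $s_j$ are symmetric, non-negative and satisfy
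\begin{equation}\label{riccati}
B_1^-=\frac{I}{\tau_0},\qquad B_j^+=R_jB_j^-R_j+\Theta_j,\qquad B_{j+1}^-=B_j^+G_j,
\end{equation}
where $G_j=(I+\tau_jB_j^+)^{-1}$. Indeed, a collision multiplies $Y$ by $R_j$, and the following flight multiplies it by $I+\tau_jB_j^+$. Consequently
\begin{equation}\label{Jformula}
|J|=\tau_0^{\,n}\prod_{j=1}^r\det(I+\tau_jB_j^+)>0 .
\end{equation}
Note that $\|G_j\|\le1$ and $\|B_j^-\|\le1/\tau_{j-1}\le\rho^{-2}$.

\smallskip
\emph{Step 2: proof of \eqref{bound_uw}.} Write $e_k=(a_k,b_k)$. Along the curve, $u(0)=u(T)=0$. During free flight, $\dot u=w$ and $\dot w=0$. At time $t_k$, the pair $(u,w)$ jumps by $(a_k,b_k)$. At a collision, $|u|$ is unchanged and $u\cdot w$ increases by $u^+\cdot\Theta u^+\ge0$.

Let $A^2=\int_0^T|w|^2\,dt$. The total change of $u\cdot w$ over $[0,T]$ is zero, so
\begin{equation}\label{energy}
A^2\le\sum_{k=1}^m\big|u(t_k)\cdot b_k+a_k\cdot w(t_k-)\big|
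\le\frac{\varepsilon}{\rho}\Big(\sup_t|u|+\sup_{t<T}|w|\Big).
\end{equation}
On $[0,T)$, the function $w$ is constant on intervals of length at least $\rho^2$. Hence $|w|\le A/\rho$ there. By the Cauchy--Schwarz inequality,
\[
|u|\le\sqrt T\,A+m\varepsilon\le(A+\varepsilon)/\rho .
\]
Inserting these bounds in \eqref{energy} gives $A^2\le\varepsilon\rho^{-2}(2A+\varepsilon)$. Thus $A\le3\varepsilon\rho^{-2}$, and \eqref{bound_uw} follows.

\smallskip
\emph{Step 3: proof of \eqref{bound_J}.} By \eqref{jump} and \eqref{bound_uw}, $|s_j'|$ and $|\tau_j'|$ are at most $C\rho^{-4}\varepsilon$. The derivative $\chi=u^-+s'p^-$ of a collision point therefore has norm at most $C\rho^{-5}\varepsilon$. Using \textbf{(A1)}, we obtain successively
\begin{gather*}
|\nu'|+\|R'\|+\|\cK'\|\le C\rho^{-5}\varepsilon,\qquad |c'|+\|S'\|\le C\rho^{-6}\varepsilon,\\
\|\Theta'\|\le C\rho^{-10}\varepsilon .
\end{gather*}
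Differentiating the last relation of \eqref{riccati} gives
\[
(B_{j+1}^-)'=G_j(B_j^+)'G_j-\tau_j'\,(B_{j+1}^-)^2 .
\]
Since $\|G_j\|\le1$ and $R_j$ is orthogonal, the derivatives accumulate additively:
\begin{align*}
\|(B_1^-)'\|&\le C\rho^{-8}\varepsilon,\\
\|(B_j^+)'\|&\le\|(B_j^-)'\|+C\rho^{-10}\varepsilon,\\
\|(B_{j+1}^-)'\|&\le\|(B_j^+)'\|+C\rho^{-8}\varepsilon .
\end{align*}
As $r\le1/\rho$, we get $\|(B_j^+)'\|\le C\rho^{-11}\varepsilon$ for all $j$. Finally, by \eqref{Jformula},
\[
(\log|J|)'=n\frac{\tau_0'}{\tau_0}+\sum_{j=1}^r\operatorname{tr}\big(\tau_j'B_{j+1}^-+\tau_jG_j(B_j^+)'\big).
\]
The absolute value of this is at most $Cn\big((r+1)\rho^{-6}+T\rho^{-11}\big)\varepsilon$. By \eqref{size}, this proves \eqref{bound_J}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_shadow}]
On the open set of $(\theta,p)$ whose pseudo-orbit is $(\rho/2)$-regular, consider the differential equation
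\begin{equation}\label{ode}
p'(\theta)=-(\partial_pE)^{-1}\partial_\theta E .
\end{equation}
By Proposition~\ref{prop_two}, applied with $\rho/2$, the right-hand side is smooth. The function $E$ is constant along solutions, so their variations are bounded by $D=C\rho^{-3}\varepsilon$. Since $\varepsilon\le\rho^8$ and $\rho\le\rho_0$, we have $D\le c_0\rho^4$.

By Lemma~\ref{lem_cont}, a solution that starts at either end of $[0,1]$ from a $\rho$-regular pseudo-orbit cannot leave this open set. It therefore exists on all of $[0,1]$, and its two ends are $C\rho^{-5}\varepsilon$-close. Starting at $\theta=1$ from the given pseudo-orbit, we obtain the exact orbit at $\theta=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm_law}}

We first compare the simulation with a pseudo-orbit $(\tilde z_k)$ with independent errors, and then compare $(\tilde z_k)$ with an exact orbit.

\smallskip
\emph{Step 1: removing the rounding errors.} Put $\tilde z_0=y$. Call the index $k$ \emph{linked} if $\tilde z_k$ is $(\rho/2)$-regular and $|\tilde z_k-z_k|\le\beta$. In that case, by Lemma~\ref{lem_step}, $z_k$ is $(\rho/4)$-regular and the vector
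\[
\gamma_k=\Phi_hz_k-\Phi_h\tilde z_k
\]
has norm at most $C\rho^{-3}\beta$. If $k$ is not linked, put $\gamma_k=0$.

Let $e_{k+1}$ be $\xi_{k+1}+\gamma_k$, with each coordinate reduced modulo $2\delta$ into $[-\delta,\delta)$. Set $\tilde z_{k+1}=\Phi_h\tilde z_k+e_{k+1}$, or a cemetery point if this is undefined. The vector $\gamma_k$ is $\cF_k$-measurable. Hence $e_1,\dots,e_m$ are independent, uniform on the cube, and independent of $y$.

Let $\mathcal N_1$ be the event that $e_{k+1}\ne\xi_{k+1}+\gamma_k$ for some $k$. By \eqref{size} and \eqref{scales}, its probability is at most
\[
m\sqrt{2n}\;\frac{C\rho^{-3}\beta}{2\delta}\le C\rho^{3/2}.
\]
Outside $\mathcal N_1$, if $k$ is linked then $\tilde z_{k+1}=\Phi_hz_k+\xi_{k+1}$, and so $|\tilde z_{k+1}-z_{k+1}|\le\beta$ by \textbf{(A3)}. By induction and Lemma~\ref{lem_step}, the following hold outside $\mathcal N_1$:
\begin{itemize}
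\item[(i)] if $(z_k)$ is $\rho$-regular, then $(\tilde z_k)$ is $(\rho/2)$-regular;
\item[(ii)] if $(\tilde z_k)$ is $(\rho/2)$-regular, then $(z_k)$ is $(\rho/4)$-regular and $C\rho^{-5}\beta$-close to it.
\end{itemize}

\smallskip
\emph{Step 2: removing the noise.} Condition on $q_0$ and $e_1,\dots,e_m$. The velocity $p_0$ still has density $F$, and $|e_k|\le\varepsilon:=2\rho^{-1/2}\delta$.

Consider \eqref{ode} on the set of $(\theta,p)$ whose pseudo-orbit is $(\rho/4)$-regular. Let $O$ be the open set of values $p(0)$ for which the solution exists on $[0,1]$. The map $\Psi:p(0)\mapsto p(1)$ is a diffeomorphism of $O$ onto its image. The proof of Theorem~\ref{thm_shadow}, applied with $\rho$ and with $\rho/2$, shows:
\begin{itemize}
\item[(iii)] if the exact orbit of $(q_0,p)$ is $\rho$-regular, then $p\in O$, and the pseudo-orbit of $(q_0,\Psi p)$ with errors $e_k$ is $(\rho/2)$-regular;
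\item[(iv)] if $(\tilde z_k)$ is $(\rho/2)$-regular, then $p_0\in\Psi(O)$, and the exact orbit of $(q_0,\Psi^{-1}p_0)$ is $(\rho/4)$-regular and $C\rho^{-5}\varepsilon$-close to $(\tilde z_k)$.
\end{itemize}

Differentiating $E(1,\Psi p)=E(0,p)$ gives $\det D\Psi(p)=J(0,p)/J(1,\Psi p)$. Put $\tilde F=(F\circ\Psi)\,|\det D\Psi|$ on $O$. Along a solution, $|p(\theta)|<4/\rho$ and $p'(\theta)=w(0)$. Therefore \eqref{bound_uw}, \eqref{bound_J} and \textbf{(A2)} give
\begin{equation}\label{ratio}
e^{-\kappa}F\le\tilde F\le e^{\kappa}F\ \text{ on } O,\qquad \kappa=C\rho^{-13}\varepsilon\le C\rho^{3/2}.
\end{equation}

We now define $p_0^*$. If $p_0\in\Psi(O)$, then with probability $e^{-\kappa}$ we put $p_0^*=\Psi^{-1}p_0$ and say that there is a \emph{match}. The law of $p_0^*$ restricted to this event has density $e^{-\kappa}\tilde F\mathbf 1_O\le F$. If there is no match, we draw $p_0^*$ from the normalised density $F-e^{-\kappa}\tilde F\mathbf 1_O$. Then $p_0^*$ has density $F$, so $y^*$ has the law of $y$.

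Let $\mathcal N_2$ be the event that there is no match although $p_0\in\Psi(O)$ or $p_0^*\in O$. By \eqref{ratio}, its probability is at most
\[
(1-e^{-\kappa})+\int_O(F-e^{-\kappa}\tilde F)\le3\kappa .
\]

\smallskip
\emph{Step 3: conclusion.} For $\rho_0$ small, $\mathcal N_1\cup\mathcal N_2$ has probability at most $\rho$. Suppose that it does not occur. If the simulation is $\rho$-regular, then $(\tilde z_k)$ is $(\rho/2)$-regular by (i). If the exact orbit of $y^*$ is $\rho$-regular, then $p_0^*\in O$, there is a match, and $(\tilde z_k)$ is $(\rho/2)$-regular by (iii).

In both cases (ii) and (iv) apply and there is a match. The simulation and the exact orbit of $y^*$ are therefore $(\rho/4)$-regular and $C\rho^{-5}(\beta+\varepsilon)$-close. The last quantity is at most $\rho^{-6}\delta$. \qed

\subsection{Proof of Proposition~\ref{prop_reg}}

Put $K=(1+\zeta)^4\ell^{2d}$. Under the Gibbs measure, for $0<\lambda\le1/2$,
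\begin{align}
\mathbb P(\text{some wall has } g_\alpha\le\lambda)&\le CK\lambda,\label{one}\\
\mathbb P(\text{two walls have } g_\alpha\le\lambda)&\le CK\lambda^2,\label{two}\\
\mathbb P(\text{some wall has } g_\alpha\le\lambda \text{ and } |p\cdot\nabla g_\alpha|\le\lambda)&\le CK\lambda^2.\label{three}
\end{align}
For \eqref{one} and \eqref{two}, integrate the correlation functions of the at most four spheres involved, including frozen ones. Each constraint between two spheres can be assigned to a different centre, which it confines to a shell of volume $C\lambda$. Each constraint at a face confines one coordinate of a remaining centre to an interval of length $\lambda$. Estimate \eqref{three} follows in the same way, since $p\cdot\nabla g_\alpha$ is a standard Gaussian variable given the positions. By invariance, the three bounds hold at every fixed time.

We discard three events. The first is that $n>1/\rho$ or $|p|>U$. By Markov's inequality it has probability at most $CK\rho^{1/4}$. The second is that some gap is at most $\rho$ at some time $t_k$. By \eqref{one} it has probability at most $CKT\rho^{1/2}$. The third is that two gaps are at most $3Uh$ at some time $t_k$. By \eqref{two} it has probability at most
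\[
CKmU^2h^2=CKT\rho^{1/4}.
\]

Outside these events, (R1) and (R2) hold. Gaps change by at most $Uh$ in a step, so in each step at most one wall has $g_\alpha\le\rho$ at any time. This wall is hit at most once. Indeed, after a collision its gap is a convex function of time with positive derivative, and it stays below $1/2$ during the step. This proves (R4) and the first part of (R3).

Suppose that the second part of (R3) fails for this wall at some time. During the step, $|p\cdot\nabla g_\alpha|$ is continuous, also at the collision, and it is $K_0U^2$-Lipschitz. Hence the event in \eqref{three}, with $\lambda=(2+K_0)\rho$, holds on a time interval of length $\rho/U^2$. The expected time spent in that event during $[0,T]$ is at most $CKT\rho^2$. By Markov's inequality, the failure has probability at most $CKT\rho U^2\le CKT\rho^{1/4}$. \qed

\subsection{Proof of Theorem~\ref{thm_main}}

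Put $k_0=4d+6$ and $\ell=C_1V^4$, where $C_1$ is a large constant depending on $d$. Suppose first that $L\ge\ell+4$. Let $\Lambda$ be the cube of side $\ell$ with the same centre as $W$. The \emph{depth} of a point of $\Lambda$ is its distance to $\partial\Lambda$. Divide $[0,V]$ into $V^4$ \emph{slabs} of length $\tau=V^{-3}$, which is a multiple of $h$, and put $\sigma=V\tau=V^{-2}$.

We first couple the exact and the simulated box systems. We then show that, in each of the two dynamics, the spheres of $W$ are not affected by the boundary of the box. The second part uses Sinai's cluster decomposition \cite{Sinai2}.

\smallskip
\emph{Step 1: the exact box system.} With probability at least $1-C/V$, the exact box system has the following properties:
\begin{itemize}
\item[(a)] the conclusions of Proposition~\ref{prop_reg} hold;
\item[(b)] every sphere has speed at most $V/2$ throughout $[0,V]$;
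\item[(c)] at the start of each slab, there is no chain of $k_0+1$ distinct spheres of $\Lambda$ with consecutive distances at most $1+5\sigma$.
\end{itemize}
Indeed, by \eqref{param}, (a) fails with probability at most $CV^{8d+5}\rho^{1/4}=C/V$. On (a), every velocity taken by a sphere is taken at one of the times $t_k$. So (b) follows from the Gaussian tail and a union bound over polynomially many times and spheres. The expected number of chains in (c) is at most
\[
V^4\,\zeta\ell^d\,(C\zeta\sigma)^{k_0}\le CV^{4d+5-k_0}=C/V .
\]

\smallskip
\emph{Step 2: the simulated box system.} We define an auxiliary simulation of the box system. It uses the same initial data and the same noise as the pair algorithm. A sphere at depth greater than $2$ is updated by (P1)--(P3), provided the outcome is within $\rho^{22}$ of the exact box step plus noise. In all other cases it is updated by the exact box step plus noise. If that step is undefined, the state is left unchanged.

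Condition on the initial positions. When $n\le1/\rho$, this simulation satisfies \textbf{(A1)}--\textbf{(A3)} with $\beta=\rho^{21}$. By Theorem~\ref{thm_law}, it can be coupled with an exact box system that has the same initial positions. With probability at least $1-C/V$, the latter satisfies (a)--(c), and the auxiliary simulation is $(\rho/4)$-regular and $\rho^9$-close to it. Call this event $\mathcal G$.

On $\mathcal G$, every computed state has at most one gap below $2Uh$, and $U\ge V$. Speeds during the following exact step are at most $3V/4$. Hence at most one pair of spheres are neighbours, and only the wall with the small gap can be hit. A sphere at depth greater than $2$ therefore moves freely, or together with its only neighbour as an isolated $(\rho/4)$-regular pair. By the assumptions on the arithmetic, (P1)--(P2) is accurate to $\rho^{22}$, and (P3) is not triggered. So, on $\mathcal G$, these spheres are always updated by the pair algorithm.

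\smallskip
\emph{Step 3: displacements in the periodic system.} Start the exact periodic system from the initial data of the exact box system, completed by independent Gaussian velocities for the spheres outside $\Lambda$. These data have the Gibbs law. By invariance,
\[
\mathbb E\int_0^V\sum_i\mathbf 1\{x_i(t)\in\Lambda\}\,|v_i(t)|^{k_0}\,dt\le C\zeta\ell^dV\le CV^{4d+2}.
\]
By H\"older's inequality, a sphere that travels a length $\sigma$ inside $\Lambda$ during one slab contributes at least $\tau V^{k_0}=V^{4d+3}$ to the integral. So, with probability at least $1-C/V$, no sphere does this. From now on we work on the intersection of this event with $\mathcal G$.

Then all four evolutions, exact or simulated and periodic or in the box, have the following property:
\begin{itemize}
\item[(d)] a sphere that is at depth at least $1$ at some instant of a slab stays within $\sigma$ of that position throughout the slab.
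\end{itemize}
For the simulations, the instants are the times $t_k$. For the pair algorithm, (d) is enforced by (P3). For the two box evolutions, it follows from (b) and closeness.

\smallskip
\emph{Step 4: comparison of the periodic and box evolutions.} Consider either the two exact evolutions or the two simulated ones. Let $\Lambda_j$ be the set of points at depth at least $(j+1)(2k_0+6)$. We claim that a sphere which lies in $\Lambda_j$ at time $j\tau$ in one of the two evolutions has the same history up to that time in both. This is clear for $j=0$.

Assume the claim for $j$, and let sphere $i$ lie in $\Lambda_{j+1}$ at time $(j+1)\tau$ in one of the evolutions. By (d), it is within $\sigma$ of $\Lambda_{j+1}$ at time $j\tau$. At that time, join two spheres if their distance is at most $1+4\sigma$. Let $\mathcal C$ be the connected component of $i$ in the box evolution.

By (c) and closeness, all members of $\mathcal C$ are within distance $2k_0$ of $i$. They therefore lie in $\Lambda_j$, at distance at least $5$ from its boundary. By the induction hypothesis, $\mathcal C$ is also a connected component in the periodic evolution, with the same states.

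By (d), in both evolutions every other sphere stays at distance greater than $1+2\sigma>1+2Vh$ from the members of $\mathcal C$ throughout the slab. Thus no member collides with, or is a neighbour of, a sphere outside $\mathcal C$, and no member comes near $\partial\Lambda$. So $\mathcal C$ evolves as an isolated system in both evolutions. It does so by the same rule: Newton's laws in the exact case, and, by Step~2, the pair algorithm with the same noise in the simulated case. This proves the claim for $j+1$.

In the box evolutions, the spheres starting in $W$ travel at most $V^2$. For $C_1$ large, they lie in $\Lambda_{V^4}$ at time $V$. By the claim, their periodic trajectories coincide with their box trajectories, both for the exact dynamics and for the simulation. On $\mathcal G$, the two box trajectories differ by at most $\rho^9$ at all times $t_k$. This proves the theorem when $L\ge\ell+4$.

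If $L<\ell+4$, apply Steps~1 and~2 to the periodic system itself, with every sphere regarded as being at depth greater than $2$. On $\mathcal G$, the auxiliary simulation is then the pair algorithm, and the theorem follows. \qed

\end{document}
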